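\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\def\eoe{\unskip\ \hglue0mm\hfill$\diamond$\smallskip\goodbreak}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\PPhi}{\mathbf{\Phi}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\toto}{\rightrightarrows}

\title[Groupoid equivariant prequantization via cochains]{Groupoid equivariant prequantization via singular cochains}
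\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a 2016 paper, D.~Krepski uses Dixmier-Douady bundles to prequantize pre-Hamiltonian spaces of quasi-presymplectic groupoids. His main theorem states that when the Dixmier-Douady bundle is trivial over the unit space, there is an $S^1$-central extension of the groupoid acting on a circle bundle, as in the work of C.~Laurent-Gengoux and P.~Xu, and it computes the equivariant curvature class of this bundle. We give a short, elementary proof. The extension and its action are written down from singular cochains modulo $\ZZ$, and a single lemma supplies their smooth structures and connections. The curvature formula is obtained as an identity of differential forms. The groupoid need not be proper.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Quasi-symplectic groupoids \cite{BCWZ,Xu} and their Hamiltonian spaces include ordinary and group-valued moment maps as special cases. The data relevant to prequantization are a Lie groupoid $\GG=(G_1\toto G_0)$, a $\GG$-space $\Phi:X\to G_0$, and forms $\eta\in\Omega^3(G_0)$, $\omega\in\Omega^2(G_1)$, $\omega_X\in\Omega^2(X)$, which together make up a relative cocycle for the morphism $\PPhi:\GG\ltimes X\to\GG$.

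There are two notions of prequantization for such data. For exact $\eta$, Laurent-Gengoux and Xu \cite{LGX} ask for an $S^1$-central extension $R$ of $\GG$ and a circle bundle $L\to X$ on which $R$ acts, with compatible connections. For arbitrary $\eta$, Krepski \cite{Kr}, adapting Meinrenken's work on group-valued moment maps \cite{Me}, asks for a relative Dixmier-Douady bundle (DD-bundle) representing the relative cocycle. The main theorem of \cite{Kr}, Theorem~4.7 there, passes from the second notion to the first and computes the equivariant curvature class of $L$.

The proof in \cite{Kr} has two parts. It first builds $R$ and $L$ from tensor products of bimodules, and deduces the action axioms from coherence conditions on 2-isomorphisms. It then finds the curvature class by passing through two equivalences of categories, from DD-bundles and from circle bundles to differential cocycles \cite{KW,LM}, and comparing trivializations over $G_0$ and $R$.

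The purpose of this paper is to prove the theorem (Theorem~\ref{t:main} below) by one direct construction. By the definition of a prequantization, the relative cocycle is cohomologous to an integer cocycle, so it is a coboundary modulo $\ZZ$. The components of a primitive include two functions $h_2$ and $k_1$, in general discontinuous. We take $R=G_1\times S^1$ and $L=X\times S^1$ \emph{as sets}, with
\[
(g,z)(g',z')=(gg',\,z+z'-h_2(g,g')),\qquad
(g,z)\cdot(x,w)=(g\cdot x,\,z+w+k_1(g,x)).
\]
The coboundary relation then consists of six equations. Two make $R$ and $L$ smooth bundles with connection, two are the associative laws, and two say that the operations are smooth and preserve the connections. The curvature class can be read off from the last of these. Apart from the definitions entering the statement, we use only the Poincar\'e lemma, the de~Rham theorem on $G_0$, and the vanishing of $H^1$ of a ball.

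The argument also yields the compatible connections required in \cite{LGX}, which are not part of the conclusion in \cite{Kr}. Our $R$ and $L$ are built from the integral DD-class and not from the bimodules. They retain that class, torsion included (Proposition~\ref{p:class}), whereas for non-proper groupoids the pair built from the bimodules can fail the curvature formula (Example~\ref{eg:heis}). Signs in the statement are discussed in Remark~\ref{r:signs}.

Several ingredients are well known. Lemma~\ref{l:bundle} is a cochain-level form of the correspondence between circle bundles with connection and differential characters, due to Weil, Kostant, and Cheeger and Simons \cite{We,Ko,CS}. Functorial versions are in \cite{HS,LM}, and a direct proof, using radial integration as in Lemma~\ref{l:function}, is in \cite[Appendix~B]{DJNV}. Describing smooth central extensions by discontinuous cocycles is a familiar device for Lie groups \cite{Ne}. For proper groupoids, extensions with prescribed curvature data are obtained from integrality in \cite{BX} and \cite[Section~3.2]{LGX}. Our starting equation \eqref{eq:start} also appears in the proof of \cite[Proposition~4.4]{Kr}, where it serves to produce a DD-bundle.

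Section~\ref{s:prelim} fixes conventions. Section~\ref{s:bundles} constructs a circle bundle from a cochain. Section~\ref{s:preq} contains the theorem and its proof, followed by two complements on which the proof does not depend.

\section{Preliminaries and notation}\label{s:prelim}

\subsection{Cochains}
We write $S^1=\RR/\ZZ$ additively, and let $\mu$ be its invariant 1-form of total integral $1$. Cochains are smooth singular cochains. In particular, a $0$-cochain is an arbitrary function, and its coboundary on a path $\gamma$ is $df(\gamma)=f(\gamma(1))-f(\gamma(0))$. Forms are regarded as real cochains by integration. The symbol $\equiv$ denotes equality of cochains with values in $S^1$, real cochains being reduced modulo $\ZZ$.

A \emph{connection} on a principal $S^1$-bundle $p:P\to M$ is an invariant 1-form $A$ that pulls back to $\mu$ under each orbit map $\lambda\mapsto\lambda\cdot y$. Its \emph{curvature} is the form $F$ with $dA=p^*F$.

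\subsection{Lie groupoids and double complexes}
For a Lie groupoid $\GG$ with source $s$ and target $t$, let $G_q$ be the manifold of composable $q$-tuples and $\partial=\sum(-1)^i\partial_i^*$ the simplicial differential. As in \cite{Kr}, $\partial_0=s$ and $\partial_1=t$ on $G_1$, while $\partial_0,\partial_1,\partial_2$ send $(g,g')\in G_2$ to $g'$, $gg'$, $g$. The total complex $C^n(\GG)=\bigoplus_q C^{n-q}(G_q)$ has differential $\delta=(-1)^qd+\partial$, and likewise for forms.

For a left $\GG$-space $\Phi:X\to G_0$, put $X_q=G_q\times_{G_0}X$. These manifolds form the nerve of $\GG\ltimes X$, with $\partial_0(g,x)=x$ and $\partial_1(g,x)=g\cdot x$. The projections $X_q\to G_q$ are also denoted by $\Phi$. Relative cohomology $H^*(\PPhi)$ is the cohomology of
\[
C^n(\PPhi)=C^{n-1}(\GG\ltimes X)\oplus C^n(\GG),\qquad
D(\mathbf k,\mathbf h)=(\delta\mathbf k+\PPhi^*\mathbf h,\,-\delta\mathbf h).
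\]

An \emph{$S^1$-central extension} of $\GG$ is a Lie groupoid $\mathbf R=(R\toto G_0)$ with a morphism $\pi:R\to G_1$ over the identity of $G_0$, such that $\pi$ is a principal $S^1$-bundle and $(\lambda\cdot r)(\lambda'\cdot r')=(\lambda+\lambda')\cdot(rr')$.

Let $L\to H_0$ be a principal $S^1$-bundle, equivariant for a Lie groupoid $\mathbf H$, and let $A$ be any connection on it. Then $\delta A\in\Omega^2(\mathbf H\ltimes L)$ is the pullback of a unique cocycle in $\Omega^2(\mathbf H)$. The class of this cocycle in $H^2(\mathbf H;\RR)$ does not depend on $A$. It is the \emph{equivariant curvature class}, or real Chern class, of $L$ (see \cite{BX} and \cite[Section~3.2]{LGX}).

\subsection{Pre-Hamiltonian spaces and their prequantizations}\label{ss:preq}

\begin{definition}
A Lie groupoid $\GG$ with forms $\omega\in\Omega^2(G_1)$, $\eta\in\Omega^3(G_0)$ is \emph{quasi-presymplectic} if $d\eta=0$, $d\omega=\partial\eta$ and $\partial\omega=0$. A $\GG$-space $X$ with $\omega_X\in\Omega^2(X)$ is \emph{pre-Hamiltonian} if $d\omega_X=-\Phi^*\eta$ and $\partial\omega_X=-\Phi^*\omega$. Together, these conditions say that $D(\omega_X,\omega\oplus\eta)=0$.
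\end{definition}

A \emph{relative DD-bundle} for $\PPhi$ is a $\GG$-equivariant DD-bundle $(\calA,\calE,\tau)$, where $\calA\to G_0$ is a bundle of algebras of compact operators, together with an equivariant Morita trivialization $(\calF,\alpha)$ of its pullback along $\PPhi$. Its \emph{DD-class} \cite[Section~3.3]{Kr} is a class $[(\mathbf b,\mathbf c)]\in H^3(\PPhi;\ZZ)$. We need only one feature of the definition: the component $c_0\in C^3(G_0;\ZZ)$ of $\mathbf c$ represents the ordinary Dixmier-Douady class of $\calA$. In particular, $c_0$ is an integer coboundary if $\calA$ is Morita trivial.

\begin{definition}[{\cite[Definition~4.1]{Kr}}]\label{d:preq}
A relative DD-bundle for $\PPhi$ is a \emph{prequantization} of $(X,\omega_X,\Phi)$ if its DD-class has image $[(\omega_X,\omega\oplus\eta)]$ in $H^3(\PPhi;\RR)$.
\end{definition}

\section{Circle bundles from singular cochains}\label{s:bundles}

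In this section we show that a cochain can prescribe the smooth structure of a circle bundle and detect smooth maps into it.

\begin{lemma}\label{l:function}
Let $N$ be a manifold, $a\in\Omega^1(N)$, and $f:N\to S^1$ any function. Then $df\equiv a$ if and only if $f$ is smooth and $f^*\mu=a$.
\end{lemma}
\begin{proof}
Suppose $df\equiv a$. In a coordinate ball centred at any given point,
\[
f(x)=f(0)+\int_0^1 a_{\xi x}(x)\,d\xi \pmod\ZZ .
\]
The right side is smooth in $x$, with derivative $a_0$ at the origin. The converse is the fundamental theorem of calculus.
\end{proof}

\begin{lemma}\label{l:bundle}
Let $F$ be a closed 2-form on $M$, and let $h\in C^1(M;S^1)$ satisfy $dh\equiv F$. Let $P$ be the set $M\times S^1$, with projections $p:P\to M$ and $z:P\to S^1$, and with $S^1$ acting by translation. Then $P$ has the structure of a smooth principal $S^1$-bundle, with a connection $A$ of curvature $F$, such that:
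\begin{enumerate}
\item[(a)] $A\equiv p^*h+dz$.
\item[(b)] Let $\phi:N\to P$ be a map of sets from a manifold $N$, with $p\phi$ smooth. If $(p\phi)^*h+d(z\phi)\equiv a$ for some $a\in\Omega^1(N)$, then $\phi$ is smooth and $\phi^*A=a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cover $M$ by coordinate balls $U_i$ and write $F=da_i$ on $U_i$. Since $H^1(U_i;S^1)=0$, there are functions $f_i:U_i\to S^1$ with $df_i\equiv h-a_i$. On overlaps $d(f_i-f_j)\equiv a_j-a_i$, so by Lemma~\ref{l:function} the function $f_i-f_j$ is smooth and $(f_i-f_j)^*\mu=a_j-a_i$. Hence the fibre coordinates $z_i=z+p^*f_i$ are the local trivializations of a smooth principal bundle, and the forms $p^*a_i+z_i^*\mu$ glue to a connection $A$ of curvature $F$.

(a) The cochain $A-p^*h-dz$ is an $S^1$-valued 1-cocycle, and it vanishes on each $p^{-1}(U_i)$ by construction. A 1-cocycle is additive under subdivision of paths, so it vanishes everywhere.

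(b) On $(p\phi)^{-1}(U_i)$ we have
\[
d(z_i\phi)\equiv d(z\phi)+(p\phi)^*(h-a_i)\equiv a-(p\phi)^*a_i .
\]
By Lemma~\ref{l:function}, $z_i\phi$ is smooth and $(p\phi)^*a_i+(z_i\phi)^*\mu=a$.
\end{proof}

\section{Equivariant prequantization}\label{s:preq}

\subsection{The comparison theorem}
Parts (1) and (2) below are \cite[Theorem~4.7]{Kr}. Part (3) lists the conditions on connections in \cite[Definitions~4.1 and~4.2]{LGX}, in the present sign conventions.

\begin{theorem}\label{t:main}
Let $(X,\omega_X,\Phi)$ be a pre-Hamiltonian space for a quasi-presymplectic groupoid $(\GG,\omega\oplus\eta)$. Assume that it has a prequantization $(\calF,\alpha;\calA,\calE,\tau)$ for which the restriction of $(\calA,\calE,\tau)$ to the unit groupoid $G_0\toto G_0$ is trivializable. Then the following hold.
\begin{enumerate}
\item There are an $S^1$-central extension $\pi:R\to G_1$ of $\GG$, a principal $S^1$-bundle $p:L\to X$, and an action $\rho:R\times_{G_0}L\to L$ of $\mathbf R$ with anchor $\Phi\circ p$, covering the action on $X$, such that
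\[
(\lambda\cdot r)\cdot(\lambda'\cdot y)=(\lambda+\lambda')\cdot(r\cdot y)\qquad(\lambda,\lambda'\in S^1).
\]
\item The $\mathbf R$-equivariant curvature class of $L$ is
\[
[(\Phi^*\beta_0-\omega_X)\oplus\Phi^*\theta]\in H^2(\mathbf R\ltimes X;\RR),
\]
for forms $\beta_0\in\Omega^2(G_0)$ and $\theta\in\Omega^1(R)$ with $d\beta_0=-\eta$ and $d\theta=\pi^*(\omega+\partial\beta_0)$.
\item The form $A_R=-\theta$ is a connection on $R$, of curvature $F_R=-(\omega+\partial\beta_0)$, and $L$ has a connection $A_L$ of curvature $F_L=\Phi^*\beta_0-\omega_X$. With $m$ the multiplication of $\mathbf R$, they satisfy
\begin{equation}\label{eq:conn}
m^*A_R=\pr_1^*A_R+\pr_2^*A_R,\qquad \rho^*A_L=\pr_1^*A_R+\pr_2^*A_L .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:signs}
In \cite{Kr}, $\beta_0$ is called a primitive of $\eta$. Since $d\omega_X=-\Phi^*\eta$, this must be read as $d\beta_0=-\eta$ for $\Phi^*\beta_0-\omega_X$ to be closed. The equation for $\theta$ is the one in \cite{Kr}, where $\omega+\partial\beta_0$ is taken as the curvature form of $R$. It is the curvature for the right circle action $r\mapsto(-\lambda)\cdot r$, for which $\theta$ itself is a connection. Equivalently, $\theta$ is a primitive of $\pi^*F_R$ for the differential $-d$ that the double complex carries on arrows.
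\end{remark}

\begin{proof}[Proof of (1) and (3)]
\emph{Step 1: the cochains.} Let $(\mathbf b,\mathbf c)$ be an integer cocycle representing the DD-class. By Definition~\ref{d:preq},
\begin{equation}\label{eq:start}
(\mathbf b,\mathbf c)=(\omega_X,\omega\oplus\eta)+D(\mathbf k,\mathbf h)
\end{equation}
for some $\mathbf k=k_0\oplus k_1$ and $\mathbf h=h_0\oplus h_1\oplus h_2$, with $k_q\in C^{1-q}(X_q;\RR)$ and $h_q\in C^{2-q}(G_q;\RR)$.

By hypothesis $\calA$ is Morita trivial, so $c_0=dn$ with $n\in C^2(G_0;\ZZ)$. The $G_0$-component of \eqref{eq:start} becomes $\eta=d(h_0+n)$. By the de~Rham theorem, $\eta$ has a primitive form. That form differs from $h_0+n$ by a real cocycle, which is in turn a closed form plus a coboundary. Thus
\[
h_0+n=-\beta_0+du,\qquad d\beta_0=-\eta,
\]
for some $\beta_0\in\Omega^2(G_0)$ and $u\in C^1(G_0;\RR)$. Adding $D(0,u)=(\Phi^*u,-\delta u)$ to $(\mathbf k,\mathbf h)$ preserves \eqref{eq:start} and makes $h_0\equiv-\beta_0$.

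Put $F_R=-(\omega+\partial\beta_0)$ and $F_L=\Phi^*\beta_0-\omega_X$. Both forms are closed, because $d\omega=\partial\eta$ and $d\omega_X=-\Phi^*\eta$. Now reduce all cochains modulo $\ZZ$. The left side of \eqref{eq:start} vanishes, and the components on $G_1,G_2,G_3$ (left column) and on $X_0,X_1,X_2$ (right column) read
\begin{align}
dh_1&\equiv F_R, & dk_0&\equiv F_L, \label{eq:A}\\
\partial h_1+dh_2&\equiv0, & \partial k_0-dk_1+\Phi^*h_1&\equiv0, \label{eq:B}\\
\partial h_2&\equiv0, & \partial k_1+\Phi^*h_2&\equiv0. \label{eq:C}
\end{align}
By \eqref{eq:A} and Lemma~\ref{l:bundle}, the sets $R=G_1\times S^1$ and $L=X\times S^1$ are smooth principal bundles, with connections of curvatures $F_R$ and $F_L$. If $z$ and $w$ denote their second coordinates, these connections satisfy
\begin{equation}\label{eq:AA}
A_R\equiv\pi^*h_1+dz,\qquad A_L\equiv p^*k_0+dw .
\end{equation}

\emph{Step 2: the operations.} Give $R$ the source $s\pi$ and the target $t\pi$, which are surjective submersions, and define
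\begin{equation}\label{eq:ops}
\begin{aligned}
(g,z)(g',z')&=(gg',\,z+z'-h_2(g,g')),\\
(g,z)\cdot(x,w)&=(g\cdot x,\,z+w+k_1(g,x)).
\end{aligned}
\end{equation}
Both operations commute with the circle action in each variable. Written out, equations \eqref{eq:C} are
\begin{align*}
h_2(g,g')+h_2(gg',g'')&\equiv h_2(g',g'')+h_2(g,g'g''),\\
k_1(gg',x)-h_2(g,g')&\equiv k_1(g',x)+k_1(g,g'\cdot x).
\end{align*}
These are the laws $(rr')r''=r(r'r'')$ and $(rr')\cdot y=r\cdot(r'\cdot y)$.

For $o\in G_0$, the element $e_o=(1_o,h_2(1_o,1_o))$ is idempotent. Multiplication by $e_o$ on either side, and its action on $L$, are therefore idempotent translations of circle fibres, and so are identity maps. Thus the $e_o$ are units and act trivially. Solving for the second coordinate gives each $(g,z)$ a left and a right inverse over $g^{-1}$, and these agree by associativity. Hence $R$ is a groupoid acting on the set $L$.

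\emph{Step 3: smoothness and the connections.} Let $\nu:R\times_{G_0}R\to G_2$ be the projection. The map $\pi m=\partial_1\nu$ is smooth, and $zm=\pr_1^*z+\pr_2^*z-\nu^*h_2$. By \eqref{eq:B} and \eqref{eq:AA},
\begin{align*}
(\pi m)^*h_1+d(zm)&\equiv\nu^*(\partial_1^*h_1-dh_2)+\pr_1^*dz+\pr_2^*dz\\
&\equiv\nu^*(\partial_2^*h_1+\partial_0^*h_1)+\pr_1^*dz+\pr_2^*dz
\equiv\pr_1^*A_R+\pr_2^*A_R .
\end{align*}
In the same way, with $\nu:R\times_{G_0}L\to X_1$ the projection, $p\rho=\partial_1\nu$ is smooth and
\begin{align*}
(p\rho)^*k_0+d(w\rho)&\equiv\nu^*(\partial_1^*k_0+dk_1)+\pr_1^*dz+\pr_2^*dw\\
&\equiv\nu^*(\Phi^*h_1+\partial_0^*k_0)+\pr_1^*dz+\pr_2^*dw
\equiv\pr_1^*A_R+\pr_2^*A_L .
\end{align*}
By Lemma~\ref{l:bundle}(b), $m$ and $\rho$ are smooth and satisfy \eqref{eq:conn}.

It remains to see that units and inverses are smooth. The map $(r,r')\mapsto(r,rr')$, from composable pairs to pairs with a common target, is a smooth map of principal $S^1$-bundles in the second variable. It covers the diffeomorphism $(r,g')\mapsto(r,\pi(r)g')$, so it is a diffeomorphism. Therefore $(r,r'')\mapsto r^{-1}r''$ is smooth. In particular $r\mapsto r^{-1}r=e_{s\pi(r)}$ is smooth, and since $s\pi$ is a surjective submersion, so is $o\mapsto e_o$. Finally, $r\mapsto r^{-1}=r^{-1}e_{t\pi(r)}$ is smooth.
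\end{proof}

\begin{proof}[Proof of (2)]
Let $\theta=-A_R$, so that $d\theta=\pi^*(\omega+\partial\beta_0)$. In the de~Rham complex of $(\mathbf R\ltimes X)\ltimes L=\mathbf R\ltimes L$, equation \eqref{eq:conn} gives
\[
\delta A_L=dA_L\oplus(\pr_2^*A_L-\rho^*A_L)=p^*(\Phi^*\beta_0-\omega_X)\oplus\pr_1^*\theta .
\]
This is the pullback of $(\Phi^*\beta_0-\omega_X)\oplus\Phi^*\theta\in\Omega^2(\mathbf R\ltimes X)$, where the second $\Phi$ is the projection $R\times_{G_0}X\to R$.
\end{proof}

\subsection{Relation with the given DD-bundle}
The construction can be run backwards, which shows that it loses no part of the integral class.

\begin{proposition}\label{p:class}
Any data $(R,L,\beta_0,A_R,A_L)$ with $d\beta_0=-\eta$, satisfying (1) and (3) of Theorem~\ref{t:main}, determine a class in $H^3(\PPhi;\ZZ)$ that lifts $[(\omega_X,\omega\oplus\eta)]$ and vanishes on $G_0$. For the data constructed above, this is the DD-class of the given prequantization.
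\end{proposition}
\begin{proof}
Choose sections of $R$ and $L$, not necessarily continuous, and let $z$ and $w$ be the resulting fibre coordinates. Two lifts to $R$ of a path in $G_1$ differ by a smooth path in $S^1$, which changes the values of $A_R$ and $dz$ by the same amount modulo $\ZZ$. The same holds for $L$. Hence \eqref{eq:AA} defines cochains $h_1$ and $k_0$. Define $h_2$ and $k_1$ by \eqref{eq:ops}, and put $h_0=-\beta_0$.

Smooth simplices lift to principal bundles, so identities between cochains can be checked after pullback to the total spaces. The curvature formulas thus give \eqref{eq:A}, and Steps 3 and 2, read backwards, give \eqref{eq:B} and \eqref{eq:C}. After lifting $h_1,h_2,k_0,k_1$ to real cochains, the right side of \eqref{eq:start} is therefore an integer cocycle, with $c_0=0$.

Other real lifts change this cocycle by an integer coboundary. Replacing $z$ and $w$ by $z+\pi^*u$ and $w+p^*v$ changes $(\mathbf k,\mathbf h)$ by $-D(v,u)$ modulo $\ZZ$, which does not affect the class. For the data constructed above, the sections $z=0$ and $w=0$ return the cochains of Step~1 modulo $\ZZ$, and hence the class $[(\mathbf b,\mathbf c)]$.
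\end{proof}

For groupoids that are not proper, part (2) of the theorem requires the freedom to choose $R$ differently from the circle bundle defined by $\calE$.

\begin{example}\label{eg:heis}
Let $\GG$ be the group $\RR^2$, acting on $X=\RR^2$ by translation, with $\omega$, $\eta$ and $\omega_X$ all zero. Let $S^1\to H\to\RR^2$ be the Heisenberg extension. Take $\calA$ trivial, and let $\calE$ and $\calF$ be (the stabilizations of) the line bundle associated to $H\to\RR^2$, with $\tau$ and $\alpha$ given by the multiplication of $H$. All $G_q$ and $X_q$ are contractible, so $H^3(\PPhi;\RR)=0$ and this is a prequantization. The extension defined by the bimodules is $H$.

Suppose that (1) and (2) held with $R=H$. Since $\Phi^*\theta$ is part of a cocycle, $\partial\theta=0$. Then $\theta$ is bi-invariant, so it vanishes on the commutator subalgebra, which is the Lie algebra of the central circle. The class in (2) would therefore restrict to zero on the subgroupoid $S^1\toto\{x\}$ of $\mathbf R\ltimes X$. But by (1), the curvature class of $L$ restricts there to $[-\mu]\neq0$.

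In the proof of Theorem~\ref{t:main} one may take all cochains to be zero in this example. The trivial extension and the trivial bundle then satisfy (1)--(3).
\eoe
\end{example}

\end{document}
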